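\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\TT{\mathbb T}
\def\EE{\mathbb E}\def\PP{\mathbb P}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\dimh}{\dim_{\mathcal H}}
\DeclareMathOperator{\cov}{covol}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Multifractal analysis of the divergence of spherical Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayart and Heurteaux proved that the Fourier sums of a generic function in
$L^1(\TT)$ grow like $n^\beta$ on a set of dimension $1-\beta$. We compute the
corresponding spectrum for spherical sums in $L^1(\TT^d)$, for every $d\ge2$ and
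every $\beta$ outside an interval of length $\min(1/2,64/d)$. For $d\ge6$ it has a
phase transition of arithmetic origin. Using local smoothing, we also obtain the
whole spectrum in $\mathcal C(\TT^d)$ and in $L^p(\TT^d)$, $p\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper carries the results of Bayart and Heurteaux \cite{BH2} from the circle
to the torus $\TT^d=\RR^d/\ZZ^d$. Put $e(t)=e^{2\pi it}$. The spherical partial
sums of $f\in L^1(\TT^d)$ are
$$S_Rf=D_R*f,\qquad D_R(x)=\sum_{m\in\ZZ^d,\ |m|\le R}e(m\cdot x).$$
As in \cite{BH1}, the \emph{divergence index} $\beta_f(x)$ is the infimum of the
$\beta\ge0$ such that $S_Rf(x)=O(R^\beta)$. We want to know the Hausdorff dimension
of
$$E(\beta,f)=\{x\in\TT^d;\ \beta_f(x)=\beta\}.$$
A Borel subset of a Banach space is \emph{prevalent} if some compactly supported
probability measure gives full mass to all its translates. We say that a property
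holds for \emph{generic} $f$ if it holds on a set which is both residual and
prevalent. This notion is stable under countable intersections.

For $d=1$ and $1<p<\infty$, Aubry \cite{Aub} bounded the dimension of the
divergence sets of a function in $L^p$. His bound is attained on a residual set
\cite{BH1}. The case $p=1$ and prevalence were settled in \cite{BH2}.

\begin{theorem}[Bayart and Heurteaux]\label{THMBH}
Let $1\le p<\infty$. For generic $f\in L^p(\TT)$ and all $\beta\in[0,1/p]$, one has
$\dimh E(\beta,f)=1-\beta p$.
\end{theorem}

Packing dimension was considered later in \cite{BH3}. The proof for $p=1$ relies on
the logarithmic growth of $\|D_R\|_1$. For $d\ge2$, which we assume from now on,
this norm has order $R^{(d-1)/2}$, and the size of $D_R(x)$ is a lattice point
problem. Nov\'ak \cite{Nov1,Nov2} related it to the Diophantine properties of $x$,
and obtained $D_R(x)=O(R^{d/2+\veps})$ almost everywhere in high dimensions. Its
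role in the convergence of particular Fourier series is studied in \cite{KN}. We are
led to three questions.

\medskip
{\bf Question 1: what is the spectrum in $L^1(\TT^d)$?}
The natural guess $d-\beta$ is wrong in general. Define
$$\sigma_d(\beta)=\begin{cases}d-\beta&\text{if }d\le4,\\
\max\Big(d-\beta,\ \dfrac{2(d+1)}{d-2}(d-2-\beta)\Big)&\text{if }d\ge5,\end{cases}$$
and
$$\beta_d=\frac{d-1}2+\min\Big(\frac12,\frac{64}d\Big).$$

\begin{theorem}\label{THML1}
For generic $f\in L^1(\TT^d)$, the following assertions hold.
\begin{itemize}
\item[(i)] $E(\beta,f)$ is empty if $\beta<(d-1)/2$ or $\beta>d$.
\item[(ii)] For all $\beta\in(\beta_d,d]$, $E(\beta,f)$ is non-empty and
$\dimh E(\beta,f)=\sigma_d(\beta)$.
\item[(iii)] For all $\beta\in(\frac{d-1}2,\beta_d]$,
$\dimh\{\beta_f\ge\beta\}\ge\sigma_d(\beta)$.
\end{itemize}
\end{theorem}

The two branches of $\sigma_d$ meet at $(d^2-4)/(d+4)$, which lies in the range of
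(ii) as soon as $d\ge6$. The second branch comes from points that are well
approximated by rationals. The harder half of the theorem is the following analogue
of Aubry's bound, proved in Section \ref{SECL1}.

\begin{theorem}\label{THMUP}
For every $f\in L^1(\TT^d)$ and every $\beta\in(\beta_d,d]$, one has
$\dimh\{\beta_f\ge\beta\}\le\sigma_d(\beta)$.
\end{theorem}

\medskip
{\bf Question 2: how close to $(d-1)/2$ can one go?}
The classical circle method stops at $d/2$. To go below, we estimate moments of
order proportional to $d$ on the minor arcs (Proposition \ref{PROPMOM}). We expect
Theorem \ref{THMUP}, and hence (ii), to hold for all $\beta>(d-1)/2$, but we do not
prove this. Applied to Bessel kernels of small order, such a statement would give
$D_R(x)=O(R^{(d-1)/2+\veps})$ almost everywhere. To our knowledge this is open for
every $d\ge2$.

\medskip
{\bf Question 3: what happens for continuous functions?}
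On the circle, their Fourier sums grow at most logarithmically. On $\TT^d$ they have
a genuine spectrum. The upper bound uses the \emph{local smoothing estimate}: if
$2\le p\le 2d/(d-1)$, $K\ge1$ and $\hat g$ is supported in $\{|\xi|\le K\}$, then
\begin{equation}\label{LS}
\int_1^2\|e(t|D|)g\|_{L^p(\RR^d)}\,dt\le C_\veps K^\veps\|g\|_{L^p(\RR^d)}
\qquad(\veps>0).
\end{equation}
Here $e(t|D|)$ is the Fourier multiplier $e(t|\xi|)$. This is trivial for $p=2$,
and is a theorem of Guth, Wang and Zhang \cite{GWZ} for $d=2$. The general case is
the subject of the recent preprint \cite{OAI}; see also \cite{Wan}.

\begin{theorem}\label{THMC}
Let $\mathcal X=L^p(\TT^d)$ with $2\le p<\infty$, or $\mathcal X=\mathcal C(\TT^d)$
with $p=\infty$. Put $p_*=\min(p,\frac{2d}{d-1})$. If $d\ge3$ and $p>2$, assume
\eqref{LS}. Then, for generic $f\in\mathcal X$ and all $\beta\in[0,d/p_*]$, the set
$E(\beta,f)$ is non-empty and
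$$\dimh E(\beta,f)=d-\beta p_*.$$
It is empty for larger $\beta$.
\end{theorem}

For instance, the generic spectrum in $\mathcal C(\TT^2)$ is $2-4\beta$. Theorem
\ref{THML1} is proved in Section \ref{SECPREV} and does not depend on \eqref{LS}.
Theorem \ref{THMC} is proved in Section \ref{SECC}.

\section{The size of the divergence sets in $L^1(\TT^d)$}\label{SECL1}

Let $N$ be a large power of $2$. Put $S_N^*f=\max_{R\le N}|S_Rf|$ and
$D_N^*=\max_{R\le N}|D_R|$. We write $A\lesssim B$ for $A\le CB$, $A\approx B$ for
$A\lesssim B\lesssim A$, and $A\la B$ if $A\le C_\veps N^\veps B$ for all
$\veps>0$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for all $A$. The
distance from $x$ to the integer lattice is $\|x\|$.

For $0\le s\le d$, an \emph{$s$-measure} is a probability measure $\mu$ on $\TT^d$
with $\mu(B(x,\rho))\lesssim\rho^s$. Let $V_N$ be a kernel with $\widehat{V_N}=1$
for $|m|\le N$, $\widehat{V_N}=0$ for $|m|>2N$, and
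$|V_N(x)|\lesssim N^d(1+N\|x\|)^{-d-1}$. Since $|V_N|*\mu\lesssim N^{d-s}$, Jensen's
inequality gives, for $p\ge1$,
\begin{equation}\label{TRACE}
\int|P|^p\,d\mu\lesssim N^{d-s}\|P\|_p^p\qquad\text{whenever }|P|\le|P|*|V_N|.
\end{equation}
This applies to polynomials of degree at most $N$, and to $S_N^*f$. Finally, set
$$b_d(s)=(d-2)\Big(1-\frac{s}{2(d+1)}\Big).$$
For $d\ge5$, this is the inverse function of the second branch of $\sigma_d$.

\begin{proposition}\label{PROPKER}
Let $\mu$ be an $s$-measure. Uniformly over the translates of $\mu$:
\begin{itemize}
\item[(a)] $\int D_N^*\,d\mu\la N^{d/2}+N^{d-s}+N^{b_d(s)}$;
\item[(b)] if $d>128$ and $s\ge d-2$, then
$\int D_N^*\,d\mu\la N^{\beta_d}+N^{b_d(s)}$.
\end{itemize}
\end{proposition}

We recall some facts from the geometry of numbers (see \cite{Sch}). Let $\Gamma$ be
a Euclidean lattice of bounded rank, with successive minima $\lambda_i$. A subspace
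$V$ is \emph{rational} if it is spanned by lattice vectors. Then $\cov V$ is the
covolume of $V\cap\Gamma$, with $\cov\{0\}=1$. For the standard lattice $\ZZ^n$ we
write $\hgt V$ instead.
\begin{itemize}
\item[(G1)] By Minkowski's second theorem, the number of points of $\Gamma$ of norm
at most $\rho$, and the sum $\sum_{\xi\in\Gamma}e^{-c|\xi|^2/\rho^2}$, are both
$$\approx\prod_i\max(1,\rho/\lambda_i)\approx\max_V\rho^{\dim V}/\cov V.$$
\item[(G2)] If $\Gamma$ has covolume $1$, then $V^\perp$ has covolume $\cov V$ in the
dual lattice. If $\Gamma$ has an orthogonal basis and $\pi$ is a coordinate
projection, then $\cov V\ge\cov(V\cap\ker\pi)\cov(\pi V)$.
\item[(G3)] (Schmidt) There are $O(X^n)$ rational subspaces of $\RR^n$ with
$\hgt V\le X$.
\end{itemize}

\subsection{The major arcs}
We start from the circle method, in the manner of Nov\'ak. Put
$$\theta(t,y)=\sum_{m\in\ZZ}e^{-\pi m^2/N^2}e\big(\tfrac12tm^2+my\big),\qquad
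\Theta(t,x)=\prod_{\nu=1}^d\theta(t,x_\nu),$$
and $\gamma_n(t)=\sum_{j=0}^ne(-jt/2)$. Observe that
$\theta(-t,y)=\overline{\theta(t,y)}$. The real part of $\int_0^1\Theta\gamma_n\,dt$
is $\sum_{|m|^2\le n}e^{-\pi|m|^2/N^2}e(m\cdot x)$. Summation by parts therefore gives
\begin{equation}\label{CIRCLE}
D_N^*(x)\lesssim\max_{0\le n\le N^2}\Big|\int_0^1\Theta(t,x)\gamma_n(t)\,dt\Big|,
\qquad|\gamma_n(t)|\lesssim\min(N^2,1/t).
\end{equation}
To $t\in[0,1]$ we attach the lattice of covolume $1$
$$\Lambda_t=\{(u/N,\,N(tu-b));\ u,b\in\ZZ\}.$$
Choose a shortest non-zero vector $(q/N,N(tq-a))$, with $q=q(t)\ge1$, and call its
length $1/h$. Then $\gcd(a,q)=1$ and $1/2\le h=h(t)\le N$.

\begin{lemma}\label{LEMTHETA}
With $c=\pi/4$, one has $|\theta(t,y)|\lesssim(Nh)^{1/2}e^{-ch^2\|2qy\|^2}$.
\end{lemma}
\begin{proof}
The sequence $e(am^2/2q)$ has period $2q$. Its Fourier coefficients $c_b$ are
normalized Gauss sums, of modulus at most $q^{-1/2}$. With $\zeta=N^{-2}-i(t-a/q)$,
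Poisson's formula gives
$$\theta(t,y)=\zeta^{-1/2}\sum_{b\in\ZZ}c_b\,e^{-\pi(y-b/2q)^2/\zeta}.$$
It remains to note that $|\zeta|=(hqN)^{-1}$ and $\Re(1/\zeta)=h^2q^2$.
\end{proof}

For dyadic $H\in[1/2,N]$, let $\Omega_H=\{t;\ H\le h(t)<2H\}$ and
$$B_H(x)=(NH)^{d/2-1}n_H(x),\qquad n_H(x)=\sum_{1\le q\le N/H}e^{-cH^2\|2qx\|^2}.$$
On $\Omega_H$ we have $q\le N/H$ and $|t-a/q|\le(HNq)^{-1}$. For given $q$ and
$a\ge1$, this interval has $dt/t$-measure $\lesssim(HNa)^{-1}$. Hence
\begin{equation}\label{MAJOR}
\int_{\Omega_H\cap\{a\ge1\}}|\Theta(t,x)|\frac{dt}t\la B_H(x).
\end{equation}
If $a=0$, then $q=1$ and $t\le2/N$.

\begin{proof}[Proof of Proposition \ref{PROPKER} (a)]
By Lemma \ref{LEMTHETA}, the $t$ with $a=0$ contribute
$\la N^{d/2}\min(N,\|2x\|^{-1})^{d/2}$ to \eqref{CIRCLE}. The $\mu$-integral of this
is $\la N^{d/2}+N^{d-s}$.

Next, let $\lambda_i=\lambda_i(x)$ be the successive minima of the lattice
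$\{(q/N,2qx-b);\ q\in\ZZ,\ b\in\ZZ^d\}$. Put $\rho=2(\log N)/H$. If $\rho<\lambda_1$,
then $B_H(x)$ is negligible. Otherwise (G1) gives
$$B_H(x)\la N^{d/2-1}\rho^{1-d/2}\prod_i\max(1,\rho/\lambda_i).$$
The logarithm of the right-hand side is convex in $\log\rho$. So its maximum over
$[\lambda_1,4\log N]$ is reached at an endpoint. Since the lattice has $\la N$ points
of norm at most $4\log N$, we get
$$B_H(x)\la N^{d/2}+N^{d/2-1}\lambda_1(x)^{1-d/2}.$$
For $0<\rho<1$,
$$\mu\{\lambda_1\le\rho\}\lesssim\sum_{1\le q\le N\rho}q^d(\rho/q)^s
\lesssim N^{d+1-s}\rho^{d+1}.$$
As $d+1>d/2-1$, it follows that
$N^{d/2-1}\int\lambda_1^{1-d/2}d\mu\lesssim N^{(d/2-1)(2-s/(d+1))}=N^{b_d(s)}$.
\end{proof}

For (b), we have to remove the term $N^{d/2}$. We first do so when $H$ is large.

\begin{lemma}\label{LEMREL}
For fixed $c>0$ and $j\ge1$, and for all $\mathbf q\in\ZZ^j$ and $H\ge1/2$,
$$\int_0^1\prod_{i=1}^je^{-cH^2\|2q_iy\|^2}dy\lesssim
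\max_{U\perp\mathbf q}\frac{H^{\dim U-j}}{\hgt U},$$
where $U$ runs over rational subspaces of $\RR^j$.
\end{lemma}
\begin{proof}
Bound each factor by a periodized Gaussian and expand it in a Fourier series. The
integral is $\lesssim H^{-j}\sum e^{-c'|\xi|^2/H^2}$, the sum being over
$\xi\in\ZZ^j\cap\mathbf q^\perp$. Now use (G1).
\end{proof}

\begin{lemma}\label{LEMHIGH}
If $d\ge8$ and $H\ge H_0:=N^{1/(d+1)}$, then $\int B_H\,d\mu\lesssim N^{b_d(s)}$.
\end{lemma}
\begin{proof}
Let $j\in\{1,3\}$. At most $(N/H)^{j-\dim U}$ vectors $\mathbf q\in[1,N/H]^j$ are
orthogonal to $U$, and none if $\dim U=j$. By Lemma \ref{LEMREL} and (G3),
$$\int_{\TT^d}n_H^j\lesssim\sum_{\dim U<j}(\hgt U)^{-d}(NH^{-d-1})^{j-\dim U}
\lesssim NH^{-d-1}.$$
By H\"older's inequality, the same bound holds for the exponent
$p=2(d+1)/(d-2)\in[1,3]$. Thus $\int B_H^p\lesssim N^{d+2}$, whatever the value of
$c$. Moving $x$ by at most $1/N$ changes $H\|2qx\|$ by at most $2$. So $B_H(x)$ is
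dominated by the values on $B(x,1/N)$ of the same function with $c/2$ in place of
$c$. Hence $\int B_H^p\,d\mu\lesssim N^{d-s}N^{d+2}=N^{pb_d(s)}$.
\end{proof}

\subsection{High moments on the minor arcs}
Let $T\le1/2$ be dyadic and put $M=NT$. With $\zeta=N^{-2}-it$, Poisson's formula
reads $\Theta(t,x)=\zeta^{-d/2}\sum_me^{-\pi|x+m|^2/\zeta}$. Hence
$$\int_T^{2T}\Theta(t,x)\gamma_n(t)\,dt=\sum_{m\in\ZZ^d}F(x+m),\qquad
F(y)=\int_T^{2T}\zeta^{-d/2}e^{-\pi|y|^2/\zeta}\gamma_n(t)\,dt.$$
Suppose that $T\ge4N^{-2}$. After summing the geometric series $\gamma_n$, we see
that $F$ is the sum of two oscillatory integrals. Their phases have second derivative
of size $\approx|y|^2T^{-3}$. Their amplitudes have supremum and variation
$\lesssim T^{-d/2-1}e^{-c'|y|^2/M^2}$. By van der Corput's lemma,
\begin{equation}\label{VDC}
|F(y)|\lesssim T^{-(d-1)/2}\,|y|^{-1}e^{-c'|y|^2/M^2}.
\end{equation}

The next statement is the main step.

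\begin{proposition}\label{PROPMOM}
Let $k\ge1$ be an integer with $25k<d$. Suppose that either
\begin{itemize}
\item $1\le M\le N^{1/d}$ and $\Omega=[T,2T]$, or
\item $M>N^{1/d}$ and $\Omega=[T,2T]\cap\Omega_H$, where $H<H_0$.
\end{itemize}
Then $J_n(x)=\int_\Omega\Theta(t,x)\gamma_n(t)\,dt$ satisfies
$\|J_n\|_{2k}\la N^{(d-1)/2}$, uniformly in $n\le N^2$.
\end{proposition}

Let $t_1,\dots,t_{2k}$ be independent and uniform in $[T,2T]$. Let $\eta_i=1$ for
$i\le k$ and $\eta_i=-1$ for $i>k$. Define
$$G=N^{-k}\int_0^1\prod_{i=1}^{2k}\theta(\eta_it_i,y)\,dy.$$
Since $\Theta$ is a product,
\begin{equation}\label{MOM}
\|J_n\|_{2k}^{2k}=N^{kd}\int_{\Omega^{2k}}G^d\prod_i\gamma_n(\eta_it_i)\,dt_i
\lesssim N^{kd}\,\EE\big[\mathbf 1_{\Omega^{2k}}|G|^d\big].
\end{equation}
We have to gain a factor $N^{-k}$. In the second case of the proposition, we have
$H^d\le N$, and $1\le a\lesssim Tq$ on $\Omega$. So, for every integer $q$,
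\begin{equation}\label{PROBQ}
\PP(t_i\in\Omega,\ q(t_i)=q)\lesssim T^{-1}\cdot Tq\cdot(HNq)^{-1}\lesssim N^{-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{PROPMOM} when $M\le N^{1/(5k)}$]
Put $\zeta_i=N^{-2}-\sqrt{-1}\,\eta_it_i$. Let $\rho_i$ and $\eta_i\tau_i$ be the real
and imaginary parts of $1/\zeta_i$, and let $Z=\sum1/\zeta_i$. Then
$\rho_i\approx M^{-2}$, and the $\tau_i$ are independent with densities
$\lesssim T$. Poisson's formula and unfolding give $G=\sum A_m$, over $m\in\ZZ^{2k}$
with $m_1=0$, where
$$A_m=N^{-k}\prod_i\zeta_i^{-1/2}\int_\RR\exp\Big(-\pi\sum_i(y+m_i)^2/\zeta_i\Big)dy.$$
Let $\bar m=\sum\rho_im_i/\sum\rho_i$. Computing the Gaussian integral, we find
$$|A_m|\lesssim M^{-k}|Z|^{-1/2}\exp\Big(-c'\frac{|m|^2}{M^2}
-c'\frac{\big(\sum\eta_i\tau_i(m_i-\bar m)\big)^2}{M^2|Z|^2}\Big).$$
We discard the $m$ with $|m|>M\log N$, whose total is negligible. For the others,
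$A_m$ is negligible unless $|\sum\eta_i\tau_im_i|\le2|Z|M\log N$.

Let $r>4k$ be an integer. Let $P_{r,j}$ be the sum of $|A_{m^1}\cdots A_{m^r}|$ over
the $r$-tuples spanning a space of dimension $j$. We count these tuples according to
their span $V$, as in \cite{Kat}. By (G1) and (G3), their number is
\begin{equation}\label{COUNT}
\la\sum_V(M^j/\hgt V)^r\lesssim M^{jr}.
\end{equation}
Fix one of them, and a dyadic $\lambda\gtrsim M^{-2}$. Suppose that
$|Z|\approx\lambda$ and that the product is not negligible. Then $\sum\eta_i\tau_i$
and all the $\sum\eta_i\tau_im_i^\nu$ are $\la\lambda M$ in modulus. Among these
integer linear forms, $j+1$ are independent. So this event has probability
$\la(\lambda MT)^{j+1}$. As $j+1\le2k<r/2$, the sum over $\lambda$ of
$\lambda^{-r/2}(\lambda MT)^{j+1}$ is $\lesssim M^rN^{-j-1}$. Therefore
\begin{equation}\label{RANK}
\EE P_{r,j}\la N^{-k}(M^r/N)^{j+1-k}.
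\end{equation}

\emph{Suppose first that $M\le N^{1/d}$.} Expand $G^d$ in the equality in
\eqref{MOM}. By \eqref{RANK} with $r=d$, the tuples with $j\ge k$ contribute
$\la N^{k(d-1)}$. Any single tuple contributes the integral over $\RR^d$ of a product
of $2k$ translates of $F$ and $\overline F$. By H\"older's inequality and
\eqref{VDC}, this is
$$\lesssim T^{-k(d-1)}M^{d-2k}\le N^{k(d-1)}M^{-(k-1)d}.$$
By \eqref{COUNT}, there are $\la M^{(k-1)d}$ tuples with $j<k$. This settles the
first case.

\emph{Suppose now that $N^{1/d}<M\le N^{1/(5k)}$.} Let $\mathbf q=(q(t_i))_i$. On
$\Omega^{2k}$, Lemmas \ref{LEMTHETA} and \ref{LEMREL} give
$|G|\lesssim H^{\dim U-k}/\hgt U$ for some $U\perp\mathbf q$. For fixed $U$,
\eqref{PROBQ} shows that this orthogonality has probability $\lesssim N^{-\dim U}$.
So the subspaces with $\dim U\ge k$ contribute to the expectation in \eqref{MOM}
$$\lesssim N^{-k}\sum_{\dim U\ge k}(\hgt U)^{-d}(H^d/N)^{\dim U-k}\lesssim N^{-k}.$$
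Elsewhere $|G|\lesssim1$. It remains to bound $\EE\min(1,\mathcal A)^d$, where
$\mathcal A=\sum|A_m|$.

For fixed $(t_i)$, draw $m^1,m^2,\dots$ independently with law $|A_m|/\mathcal A$. If
$m^1,\dots,m^d$ have rank less than $k$ with probability at least $1/2$, then
$\mathcal A^d\le2\sum_{j<k}P_{d,j}$. If not, then $m^1,\dots,m^k$ are linearly
independent with probability at least $\frac12\binom dk^{-1}$, and so
$\mathcal A^{5k}\lesssim\sum_{j\ge k}P_{5k,j}$. In both cases
$$\min(1,\mathcal A)^d\lesssim\sum_{j<k}P_{d,j}+\sum_{j\ge k}P_{5k,j}.$$
Since $M^{5k}\le N\le M^d$, \eqref{RANK} shows that the expectation is $\la N^{-k}$.
\end{proof}

For larger $M$ we need cancellation in $G$. Controlling theta sums by covolumes of
sublattices is a known technique; see for instance \cite{BGHM}. Put
$$\Lambda=\bigoplus_{i=1}^{2k}\Lambda_{t_i},\qquad
\omega(\xi,\xi')=\sum_i\eta_i\det(\xi_i,\xi_i'),\qquad
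v=\big((0,N),\dots,(0,N)\big)\in\Lambda.$$
We write $V^\omega$ for the orthogonal of $V$ with respect to $\omega$.

\begin{lemma}\label{LEMSYMP}
There is a rational subspace $L\subset v^\omega$ with $\dim L\ge2k$ and
$|G|^2\lesssim1/\cov L$.
\end{lemma}
\begin{proof}
Write $\theta(t,y+z)\overline{\theta(t,y)}=\sum_uc_u(t,z)e(uy)$. Poisson's formula
gives
\begin{align*}
|c_u(t,z)|&=e^{-\pi u^2/2N^2}\Big|\sum_{m\in u/2+\ZZ}e^{-2\pi m^2/N^2}e(m(tu+z))\Big|\\
&\le N\sum_be^{-\frac\pi2(u^2/N^2+N^2(tu+z-b)^2)}.
\end{align*}
In $|G|^2$, the integration in $y$ imposes $\sum\eta_iu_i=0$, which means
$\omega(\xi,v)=0$. Thus
$$|G|^2\le\int_0^1\sum_{\xi\in\Lambda\cap v^\omega}e^{-\frac\pi2|\xi+zv|^2}dz
\lesssim\frac1{|v|}\sum_{\xi\in\Gamma}e^{-\frac\pi2|\xi|^2},$$
where $\Gamma$ is the orthogonal projection of $\Lambda\cap v^\omega$ along the
primitive vector $v$. By (G1), $|G|^2\lesssim1/\cov V$ for some rational $V$ with
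$v\in V\subset v^\omega$. Then $V^\omega\subset v^\omega$ as well. Since $\Lambda$ is
self-dual for $\omega$, (G2) gives $\cov V^\omega=\cov V$. One of $V$ and $V^\omega$
has dimension at least $2k$.
\end{proof}

For $t\in\Omega$, complete the shortest vector $\mathbf e$ of $\Lambda_t$ to a
reduced basis $(\mathbf e,\mathbf e')$ of determinant $1$. This identifies
$\Lambda_t$ with $\ZZ^2$. Its norm becomes equivalent to the norm
$$|(A,B)|_H=\big((A/H)^2+(BH)^2\big)^{1/2},$$
which does not depend on $t$. From now on covolumes refer to this norm, and $\hgt$ to
the standard one. Let $v(t)\in\ZZ^2$ be the coordinate vector of $(0,N)$. Note that
$\det(\mathbf e,v(t))=q(t)$.

\begin{lemma}\label{LEMLINE}
Assume $M>N^{1/(5k)}$. Let $W\subset\RR^2$ be rational and let $\phi$ be a linear
form on $W$. Then
$$\PP\big(t\in\Omega,\ \det(\cdot,v(t))=\phi\text{ on }W\big)
\lesssim N^{-\dim W/2}(\cov W)^{5k/2}.$$
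\end{lemma}
\begin{proof}
This is trivial for $W=\{0\}$. If $\mathbf e\in W$, it follows from \eqref{PROBQ},
since $H^{5k}\le N$. Otherwise $W=\RR\xi$, with $\xi$ primitive and
$|\xi|_H\ge H\ge1/2$. The bound is trivial if $|\xi|_H\gtrsim M$. So assume
$|\xi|_H\le c'M$, with $c'$ small. We must show that $v(t)$ lies on a given line
parallel to $\xi$ with probability $\lesssim N^{-1/2}$.

Let $w(t)$ be the coordinate vector of $(1/N,Nt)\in\Lambda_t$. Then
$$\det(w,v)=1,\qquad|v|_H\approx N,\qquad|w|_H\approx M.$$
The line contains $O(N)$ possible $v$, and each of them allows $O(1)$ vectors $w$. On
the other hand there are $O(M^2)$ possible $w$, because $H\le M$. They are primitive
and longer than $\xi$, hence not parallel to it. So each of them allows at most one
$v$. In all, there are $\lesssim\min(N,M^2)\le MN^{1/2}$ pairs $(v,w)$.

Such a pair determines the integers in $\mathbf e=(q/N,N(tq-a))$ and
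$\mathbf e'=(q'/N,N(tq'-a'))$. Since $1\le(q|\mathbf e'|+|q'||\mathbf e|)/N$, either
$q\gtrsim N/H$ or $|q'|\gtrsim NH$. Accordingly, $t$ is within $O(N^{-2})$ of $a/q$
or of $a'/q'$. So each pair has probability $\lesssim N^{-2}/T=1/(NM)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROPMOM} when $M>N^{1/(5k)}$]
Let $(t_i)\in\Omega^{2k}$, and let $L\subset(\RR^2)^{2k}$ be given by Lemma
\ref{LEMSYMP}. There are too many possible $L$ for a union bound, so we retain only
two parts of $L$.

Let $Y$ be the span of the short vectors $\mathbf e_1,\dots,\mathbf e_{2k}$. Put
$U=L\cap Y$ and $\alpha=\dim U$. Choose a set $\Sigma$ of $\alpha$ indices such that
$U$ projects bijectively onto the span of $(\mathbf e_i)_{i\in\Sigma}$. Let $L'$
consist of the vectors of $L$ which vanish in the blocks $i\in\Sigma$, and put
$\alpha'=\dim L'$.

The projection of $L$ on the blocks of $\Sigma$ contains
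$(\mathbf e_i)_{i\in\Sigma}$. Write its dimension as $2\alpha-j$, with
$0\le j\le\alpha$. By (G2), its covolume is at least $H^{-\alpha}H^{\alpha-j}$. We
apply (G2) to this projection of $L$, and to the projection along $Y$. As
$\dim L=\alpha'+2\alpha-j$, we get
$$\cov L\ge H^{-j}\cov L',\qquad\cov L\ge H^{\alpha'-j}\hgt U.$$
Let $X$ be dyadic with $X\approx H^j\cov L$. Then
\begin{equation}\label{DATA}
\cov L'\lesssim X,\qquad1\le\hgt U\lesssim X,\qquad
\hgt L'\lesssim H^{\alpha'}\cov L'\lesssim X^2.
\end{equation}
Moreover, since $H^d\le N$ and $\dim L\ge2k$,
$$|G|^d\lesssim N^{j/2}X^{-d/2}\le N^{\alpha+\alpha'/2-k}X^{-d/2}.$$

Now fix $X$. By (G3), $O(X^{10k})$ triples $(\Sigma,U,L')$ satisfy \eqref{DATA}. Fix
one of them. We bound the probability that $(t_i)\in\Omega^{2k}$ and
$U+L'\subset v^\omega$.

For $i\notin\Sigma$, let $W_i$ be the set of $i$-th components of those vectors of
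$L'$ which vanish in all later blocks. Then $\sum\dim W_i=\alpha'$, and
$\prod\cov W_i\le\cov L'$ by (G2). Reveal the $t_i$, $i\notin\Sigma$, in increasing
order of $i$. At each step, the condition $L'\subset v^\omega$ prescribes
$\det(\cdot,v(t_i))$ on $W_i$. After that, the condition $U\subset v^\omega$
prescribes $q(t_i)$ for every $i\in\Sigma$. By Lemma \ref{LEMLINE} and
\eqref{PROBQ}, the probability is $\lesssim N^{-\alpha-\alpha'/2}X^{5k/2}$. Hence
$$\EE\big[\mathbf 1_{\Omega^{2k}}|G|^d\big]\lesssim
N^{-k}\sum_{X\gtrsim1}X^{10k+5k/2-d/2}\lesssim N^{-k},$$
because $d>25k$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition \ref{PROPKER} (b)]
We split the integral in \eqref{CIRCLE}. For $t\le4N^{-2}$, Poisson's formula gives
$|\Theta|\lesssim N^de^{-c'N^2\|x\|^2}$. Together with \eqref{VDC}, this shows that
$[0,1/N]$ contributes $\la N^{(d-1)/2}\|x\|^{-(d+1)/2}$. Since $s>(d+1)/2$, the
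$\mu$-integral of this is $\la N^{(d-1)/2}$. The pieces with $M>N^{1/d}$ and
$H\ge H_0$ are handled by \eqref{MAJOR} and Lemma \ref{LEMHIGH}.

There remain $O(\log^2N)$ sets $\Omega$ as in Proposition \ref{PROPMOM}. Take
$k=\lceil d/25\rceil-1$. Up to a negligible error, $J_n$ is a polynomial of degree
$N\log N$. By \eqref{TRACE},
$$\int\max_n|J_n|\,d\mu\le\Big(\sum_{n\le N^2}\int|J_n|^{2k}d\mu\Big)^{1/2k}
\la N^{\frac{2+d-s}{2k}+\frac{d-1}2}.$$
Finally, $(2+d-s)/2k\le2/k\le50/(d-25)\le64/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMUP}]
Suppose that $\sigma_d(\beta)<s<\dimh\{\beta_f\ge\beta\}$. By Frostman's lemma, this
Borel set carries an $s$-measure $\mu$. We have $d-s<\beta$ and $b_d(s)<\beta$. If
$\beta>d/2$, we use Proposition \ref{PROPKER} (a). Otherwise $d>128$ and
$s>\sigma_d(d/2)\ge d-2$, and we use (b). Since $S_N^*f\le D_N^*\ast|f|$, in both
cases $\int S_N^*f\,d\mu\lesssim N^{\beta'}$ for some $\beta'<\beta$. By the
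Borel--Cantelli lemma along dyadic $N$, we get $\beta_f\le\beta'$ $\mu$-almost
everywhere. This is a contradiction.
\end{proof}

\section{Genericity of multifractal behaviour}\label{SECPREV}

\subsection{Strategy}
Let $\mathcal X$ be $L^p(\TT^d)$, $1\le p<\infty$, or $\mathcal C(\TT^d)$. In this
section $N$ runs over the powers of $16$. We adapt the scheme of \cite{BH2}: we build
polynomials with disjoint spectra and large partial sums, use them as a probe, and
conclude by mass transference.

\begin{definition}
A family of compact sets $A_N\subset\TT^d$ is \emph{saturated with exponent $\beta$}
if the following holds for every fixed integer $i\ge0$, with constants depending on
$i$. For large $N$ and $n=16^{-i}N$, there is a polynomial $P$ with spectrum in
$\{n/16<|m|\le n\}$ such that $\|P\|_{\mathcal X}\lesssim1$ and
$S_N^*P\gtrsim N^\beta$ on $A_N$.

A family of finite sets $\mathcal Z_N$ is \emph{$\sigma$-dense} if, for every
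$\sigma'<\sigma$, the measure of the $N^{-\sigma'/d}$-neighbourhood of $\mathcal Z_N$
tends to $1$. We denote by $\mathcal Z_N^+$ the closed neighbourhood of radius
$r_N=1/(N\log N)$.
\end{definition}

\subsection{Saturating polynomials}
Let $0<\sigma<d$, $L=\lceil N^{\sigma/d}\rceil$ and $Q=N^{\sigma/(d+1)}$. We use the
two subsets of $\TT^d$
$$\mathcal G_N=\{b/L;\ b\in\ZZ^d\},\qquad
\mathcal Q_N=\{b/q;\ b\in\ZZ^d,\ 1\le q\le Q\}.$$
Both families are $\sigma$-dense. This is clear for the first. For the second,
Dirichlet's theorem gives, for every $x$, a fraction with $q\le Q$ and
$|x-b/q|\lesssim q^{-1}Q^{-1/d}$. The $x$ for which $q\le Q/\log Q$ form a set of
measure $O(1/\log Q)$. The others are within $O(N^{-\sigma/d}\log N)$ of
$\mathcal Q_N$.

Fix a smooth $\psi\ge0$, supported in $[1/8,1]$ and equal to $1$ on $[1/4,1/2]$. For
real $n\ge1$, put
$$\Psi_n(x)=\sum_m\psi(|m|/n)e(m\cdot x),\qquad\text{so that }
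\|\Psi_n\|_p\lesssim n^{d-d/p}.$$

\begin{lemma}\label{LEMSAT}\
\begin{itemize}
\item[(a)] In $L^p$, $(\mathcal G_N^+)$ is saturated with exponent $(d-\sigma)/p$.
\item[(b)] In $L^1$, if $d\ge5$, $(\mathcal Q_N^+)$ is saturated with exponent
$b_d(\sigma)$.
\item[(c)] In $L^1$, the constant family $\{1/8\le|x|\le1/4\}$ is saturated with
exponent $(d-1)/2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $|\Psi_n(x)|\gtrsim n^d$ for $\|x\|\le1/(10n)$. So we may take
$P(x)=(n/L)^{d/p-d}\Psi_{n/L}(Lx)$.

In (b) and (c) we take $P=\Psi_n$. For unimodular $\varphi$, summation by parts gives
\begin{equation}\label{ABEL}
\Big|\sum_m\varphi(|m|)\psi(|m|/n)e(m\cdot x)\Big|\le
\Big(1+\int_0^n|\varphi'|\Big)S_N^*\Psi_n(x).
\end{equation}

(b) Let $x=b/q+z$ with $|z|\le r_N$, and take $\varphi(u)=e(u^2/4q)$. The sequence
$e(|m|^2/4q+m\cdot b/q)$ has period $4q$ in each variable. Completing the square and
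evaluating the Gauss sum, we see that its mean has modulus $(2q)^{-d/2}$. Apply
Poisson's formula in each residue class. Since $n|z|\to0$, the zero frequency has
size $\approx n^dq^{-d/2}$. Since $q\le N^{d/(d+1)}$, the other frequencies are
negligible. By \eqref{ABEL},
$$S_N^*\Psi_n(x)\gtrsim n^{d-2}q^{1-d/2}\gtrsim N^{d-2}Q^{1-d/2}=N^{b_d(\sigma)}.$$

(c) Take $\varphi(u)=e(-|x|u)$. The sum in \eqref{ABEL} equals $\sum_m\Phi(x+m)$,
where
$$\Phi(y)=n^d\int_{\RR^d}\psi(|\xi|)\,e\big(n(\xi\cdot y-|x||\xi|)\big)\,d\xi.$$
For $m\ne0$ we have $|x+m|\ge3/4$. The phase is then non-stationary, and these terms
have a negligible sum. For $m=0$, use polar coordinates. The Fourier transform of the
surface measure of the sphere, at radius $u$, is
$$2u^{-(d-1)/2}\cos\big(2\pi u-(d-1)\pi/4\big)+O(u^{-(d+1)/2}).$$
One of the two exponentials in the cosine cancels the oscillation of $\varphi$, so
$|\Phi(x)|\approx n^{(d+1)/2}$. Now \eqref{ABEL} gives the result.
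\end{proof}

\subsection{Divergence for a fixed exponent}

\begin{proposition}\label{PROPPREV}
Let $(A_N)$ be saturated with exponent $\beta$, and let $0<\beta'<\beta$. For generic
$f\in\mathcal X$, there are infinitely many $N$ such that $S_N^*f>N^{\beta'}$
everywhere on $A_N$.
\end{proposition}
\begin{proof}
Since the $A_N$ are compact, these $f$ form a $G_\delta$ set. Prevalent sets are
dense, so it suffices to prove prevalence.

Fix an integer $J$ with $J(\beta-\beta')>d(d+1)$, and put $N_j=16^{Jj}$. For large
$j$ and $0\le i<J$, let $P_{j,i}$ be the polynomial attached to $N_j$ and $i$. The
spectra of these polynomials lie in disjoint annuli. Put $g_i=\sum_jj^{-2}P_{j,i}$.
Given $f\in\mathcal X$, let $f_c=f+\sum c_ig_i$ for $c\in[0,1]^J$. We show that $f_c$
has the required property for almost every $c$.

Let $N=N_j$. Let $C_j$ be the set of $c$ such that $S_N^*f_c\le N^{\beta'}$ somewhere
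on $A_N$. The function $S_N^*f_c$ is Lipschitz with constant $O(N^{d+1})$. Take an
$N^{-d-1}$-net of $A_N$ with $O(N^{d(d+1)})$ points. For each $c\in C_j$, we have
$S_N^*f_c\lesssim N^{\beta'}$ at some point of the net.

Suppose that $c$ and $c'$ share such a point. Every partial sum of
$(c_i-c_i')j^{-2}P_{j,i}$ is the difference of two partial sums of $f_c-f_{c'}$ of
order at most $N$. Hence $|c_i-c_i'|\lesssim j^2N^{\beta'-\beta}$ for all $i$. So
$C_j$ has measure $\lesssim N_j^{d(d+1)}(j^2N_j^{\beta'-\beta})^J$. This is summable
in $j$, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{All the exponents at once}
We use the mass transference principle of Beresnevich and Velani \cite{BV}: if
$0<\sigma<d$, $\rho_i\to0$ and $\limsup B(z_i,\rho_i^{\sigma/d})$ has full Lebesgue
measure, then $\mathcal H^\sigma(\limsup B(z_i,\rho_i))=\infty$.

\begin{proposition}\label{PROPDIM}
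Let $b:[0,d)\to(0,\infty)$ be continuous. Suppose that for each $\sigma\in(0,d)$
there is a $\sigma$-dense family $(\mathcal Z_N)$ such that $(\mathcal Z_N^+)$ is
saturated with exponent $b(\sigma)$. Then, for generic $f\in\mathcal X$, the set
$\{\beta_f\ge b(0)\}$ is non-empty and
$$\mathcal H^\sigma\{\beta_f\ge b(\sigma)\}=\infty\qquad\text{for all }\sigma\in(0,d).$$
\end{proposition}
\begin{proof}
A generic $f$ satisfies the conclusion of Proposition \ref{PROPPREV} for all rational
values of the parameters. Fix such an $f$, and $\sigma\in[0,d)$. Take rationals
$\sigma_j>\sigma$ tending to $\sigma$, and positive rationals $\beta_j'<b(\sigma_j)$
tending to $b(\sigma)$. In the family attached to $\sigma_j$, we can choose a set
$\mathcal Z_{N_j}$, with $N_j\ge j$, such that:
\begin{itemize}
\item $S^*_{N_j}f>N_j^{\beta_j'}$ on the balls $B(z,r_{N_j})$, $z\in\mathcal Z_{N_j}$;
\item $\mathcal Z_{N_j}$ meets every ball of radius $1/j$;
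\item the balls $B(z,r_{N_j}^{\sigma/d})$ cover a set of measure at least $1-2^{-j}$.
\end{itemize}
On the upper limit of the open balls $B(z,r_{N_j})$, we have $\beta_f\ge b(\sigma)$.
This set is non-empty by Baire's theorem. If $\sigma>0$, it has infinite
$\mathcal H^\sigma$-measure by mass transference.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THML1}]
The bound $\beta_f\le d$ is trivial. Finitely many translates of the annulus in Lemma
\ref{LEMSAT} (c) cover $\TT^d$. So Proposition \ref{PROPPREV} gives
$\beta_f\ge(d-1)/2$ everywhere, which proves (i).

Apply Proposition \ref{PROPDIM} with $b(\sigma)=d-\sigma$ and, if $d\ge5$, with
$b=b_d$. We obtain $E(d,f)\neq\emptyset$ and
$$\mathcal H^{\sigma_d(\beta)}\{\beta_f\ge\beta\}=\infty\qquad
\text{for }(d-1)/2<\beta<d.$$
This proves (iii). Now let $\beta_d<\beta<d$. Since $\sigma_d$ is strictly
decreasing, Theorem \ref{THMUP} shows that each set $\{\beta_f\ge\beta+1/j\}$ is
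$\mathcal H^{\sigma_d(\beta)}$-null. Hence
$\mathcal H^{\sigma_d(\beta)}(E(\beta,f))=\infty$. The upper bound in (ii) is Theorem
\ref{THMUP} itself.
\end{proof}

\section{Polynomial divergence for continuous functions}\label{SECC}

To prove Theorem \ref{THMC}, we need one more saturating polynomial and a maximal
inequality.

\begin{lemma}\label{LEMSATC}
In $\mathcal C(\TT^d)$, and hence in every $L^p$, the family $(\mathcal G_N^+)$ is
saturated with exponent $(d-\sigma)(d-1)/(2d)$.
\end{lemma}
\begin{proof}
It is classical that $\|D_R\|_1\approx R^{(d-1)/2}$; see \cite{Lif}. The coefficients
of $D_{n/2}-S_{n/2}\Psi_n$ are the values at $m/n$ of a fixed smooth compactly
supported function. So this polynomial is bounded in $L^1$, and
$\|S_{n/2}\Psi_n\|_1\gtrsim n^{(d-1)/2}$.

By duality, there is $g$ with $|g|\le1$ such that $P_n=\Psi_n*g$ satisfies
$\|P_n\|_\infty\lesssim1$ and $\|S_{n/2}P_n\|_\infty\gtrsim n^{(d-1)/2}$. After a
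translation, the last maximum is attained at $0$. By Bernstein's inequality,
$|S_{n/2}P_n|\gtrsim n^{(d-1)/2}$ on a ball $B(0,c'/n)$. We take $P(x)=P_{n/L}(Lx)$.
\end{proof}

The passage from the wave equation to spherical summation goes back to Sogge
\cite{Sog}. We include the form that we need.

\begin{lemma}\label{LEMMAX}
If \eqref{LS} holds for an exponent $p\ge2$, then $\|S_N^*f\|_p\la\|f\|_p$.
\end{lemma}
\begin{proof}
Let $P=f*V_N$, and let $\phi\neq0$ be a Schwartz function with compact spectrum.
Rescale \eqref{LS}, apply it to $P(x)\phi(\delta x)$, and let $\delta\to0$. This gives
$$\frac1K\int_{K\le|t|\le2K}\|e(t|D|)P\|_{L^p(\TT^d)}\,dt\lesssim(NK)^\veps\|f\|_p
\qquad(K\ge1/N).$$
For $|t|\le1/N$, the kernel $e(t|D|)V_N$ is bounded in $L^1$, so that
$\|e(t|D|)P\|_p\lesssim\|f\|_p$.

Distinct values of $|m|\le2N$ differ by at least $1/(4N)$. So for $R\le N$ we may
write $S_Rf=\chi(|D|)P$, where $\chi$ is the indicator function of an interval of
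length $O(N)$, smoothed at scale $1/(16N)$. By Fourier inversion of $\chi$,
$$S_N^*f\lesssim\int_\RR|e(t|D|)P|\,\min(N,1/|t|)\,(1+|t|/N)^{-2}\,dt.$$
It remains to take norms and to sum over dyadic ranges of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMC}]
Let $f\in\mathcal X\subset L^{p_*}$, and let $\mu$ be an $s$-measure. By
\eqref{TRACE} and Lemma \ref{LEMMAX}, $\int(S_N^*f)^{p_*}d\mu\la N^{d-s}$. Hence
$\beta_f\le(d-s)/p_*$ $\mu$-almost everywhere. Dirac masses give $\beta_f\le d/p_*$
everywhere, and Frostman's lemma gives
$$\dimh\{\beta_f\ge\beta\}\le d-\beta p_*\qquad(0\le\beta\le d/p_*).$$
In particular, $E(0,f)$ has full Lebesgue measure.

By Lemmas \ref{LEMSAT} (a) and \ref{LEMSATC}, Proposition \ref{PROPDIM} applies with
$b(\sigma)=(d-\sigma)/p_*$. So for generic $f$ the set $E(d/p_*,f)$ is non-empty.
For $0<\beta<d/p_*$, the set $\{\beta_f\ge\beta\}$ has infinite
$\mathcal H^{d-\beta p_*}$-measure, whereas $\{\beta_f>\beta\}$ has measure zero by
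the upper bound. Therefore $\dimh E(\beta,f)=d-\beta p_*$.
\end{proof}

\end{document}
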